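\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,round}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\title{Two firms suffice to realize every finite lattice by stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that every finite lattice is the stable matching lattice of a market with path-independent choice functions. This theorem is due to En and Faenza, and it settled a question of Blair. For a lattice with $n$ elements, we write down a market with two firms and $2n$ workers, each of whom wants a single job, and we list its stable matchings directly. The argument uses only the definitions, and lowers the number of agents from $O(n^4)$ to $2n+2$ and the construction time from $O(n^6)$ to $O(n^2)$. The same market gives a short proof of En and Faenza's second theorem, that finding a stable matching of minimum cost is NP-hard.
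\end{abstract}

\section{Introduction}

In the marriage model of \citet{gale1962}, the stable matchings form a distributive lattice \citep{knuth1976}. Nothing more can be said about its shape, because every finite distributive lattice occurs in this way \citep{blair1984,gusfield1989}.

The picture changes when agents may take several partners and select them through substitutable and consistent choice functions. Stable matchings still exist \citep{roth1984} and still form a lattice, but distributivity can fail \citep{blair1988}. Blair asked whether every finite lattice occurs in this larger model. \citet{en2025} proved that it does: a lattice on a set $X$ is realized by a market with $O(|X|^4)$ agents, built in $O(|X|^6)$ time. Their markets are \emph{standard}, meaning that the choice functions are also succinctly described and efficiently computable (see Section~\ref{sec:prelim}). They further showed that linear optimization over the stable matchings of a standard market is NP-hard. We are not aware of any other proof of their universality theorem.

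\smallskip

\noindent{\bf Our contributions.} We give an elementary proof of that theorem, with better bounds and within a narrower class of markets.

\begin{theorem}[Two firms realize every finite lattice]\label{thm:main1}
For every finite lattice $\mathcal L=(X,\succeq)$, one can construct in $O(|X|^2)$ time a standard matching market whose stable matching lattice is order-isomorphic to $\mathcal L$. The market has two firms and $2|X|$ workers, and each worker accepts at most one firm at a time.
\end{theorem}

The hardness result follows from the same construction, again in a restricted form.

\begin{theorem}[Minimum cost is NP-hard with two firms]\label{thm:main2}
Given a standard matching market with firms $F$ and workers $W$, and costs $c:F\times W\to\mathbb Z$, it is NP-hard to find a stable matching of minimum total cost. This remains true if $|F|=2$, each worker accepts at most one firm at a time, and all costs lie in $\{-1,0,1\}$.
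\end{theorem}

\noindent{\bf The techniques: Theorem~\ref{thm:main1}.} En and Faenza embed $\mathcal L$ in a distributive lattice, and realize the latter by the marriage instance of \citet{gusfield1989}. They then eliminate the unwanted stable matchings in $O(|X|^2)$ rounds. Each round adds agents that enforce one join of $\mathcal L$ on the rotations of the marriage instance, and most of the work lies in showing that a round preserves an invariant on which later rounds depend.

We instead let the firms compute joins themselves. Each firm has its own \emph{insiders}, one for each element of $X$, and every worker would rather work for the other firm. A firm accepts all of its available insiders, and uses the join of their labels as a \emph{threshold} for the other workers. In a stable matching, the insiders left to one firm are those whose labels lie at or below the threshold of the other firm. Their join is that same threshold, so the two thresholds coincide. The common value can be any element of $X$, and it determines the matching. No representation theorem, rotation, or induction is involved.

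\smallskip

\noindent{\bf The techniques: Theorem~\ref{thm:main2}.} The construction needs workers only for a set of elements that generates the lattice by joins. We apply it to an exponentially large lattice, generated by the vertices and edges of a graph, in which a linear cost detects the size of a largest independent set. Placing weights on both vertices and edges follows the reduction of \citet{merckx2019} for antimatroids, from which En and Faenza derive their hardness result. We do not need antimatroids.

\smallskip

\noindent{\bf Additional related work.} Stable matchings are known to correspond to fixed points of a monotone map \citep{adachi2000,fleiner2003,hatfield2005}; see \citet{danilov2025} for a concise account. Our proof uses this idea in the opposite direction, by designing a market with prescribed fixed points. The thresholds are lattice-valued analogues of admission cutoffs \citep{azevedo2016}. Encoding an element by the generators below it is classical, and is also the first step of \citet{en2025}. A related result in order theory states that every finite lattice is the lattice of maximal antichains of a poset \citep{behrendt1988}. Maximal antichains can be read as the stable outcomes between two agents who may sign many contracts with each other, one choosing maximal elements and the other minimal ones. Theorem~\ref{thm:main1} concerns markets without such parallel contracts. None of the results cited here is used in its proof.

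\section{Preliminaries}\label{sec:prelim}

All sets are finite. The model and the terminology are those of \citet{en2025}.

\smallskip

\noindent{\bf Lattices.} A \emph{lattice} is a nonempty poset $(X,\succeq)$ in which any two elements have a least upper bound (their \emph{join}) and a greatest lower bound (their \emph{meet}). Every $Y\subseteq X$ then has a join $\bigvee Y$, where $\bigvee\emptyset$ is the minimum of $X$. As an input, a lattice is given by its tables of pairwise joins and meets, and reading or writing an entry takes one step. An \emph{order-isomorphism} is a bijection $\psi$ between posets such that $y\succeq z$ if and only if $\psi(y)\succeq\psi(z)$.

\smallskip

\noindent{\bf Matching markets and stability.} A \emph{matching market} consists of disjoint sets $F$ of firms and $W$ of workers, and a \emph{choice function} $\mathcal C_a$ for each agent $a$. This function maps each set $T$ of agents on the opposite side to a subset $\mathcal C_a(T)\subseteq T$. We say that $a$ \emph{demands} $b$ at $T$ if $b\in\mathcal C_a(T\cup\{b\})$.

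A \emph{matching} is a set $\mu\subseteq F\times W$, and $\mu(a)$ denotes the set of partners of $a$. The matching is \emph{individually rational} if $\mathcal C_a(\mu(a))=\mu(a)$ for every agent $a$. A pair $(f,w)\notin\mu$ \emph{blocks} $\mu$ if $f$ demands $w$ at $\mu(f)$ and $w$ demands $f$ at $\mu(w)$. An individually rational matching that no pair blocks is \emph{stable}. Stable matchings are compared in the order of \citet{blair1988}:
\[
\mu\succeq\mu' \quad\iff\quad \mathcal C_f(\mu(f)\cup\mu'(f))=\mu(f)\ \text{ for every } f\in F .
\]
The set of stable matchings with this order is called the \emph{stable matching lattice}.

\begin{definition}[Path-independence and standard markets]
A choice function $\mathcal C$ is \emph{path-independent} if it has the following two properties.
\begin{itemize}
\item \emph{Substitutability}: if $b\in\mathcal C(S)$ and $T\subseteq S$, then $b\in\mathcal C(T\cup\{b\})$.
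\item \emph{Consistency}: if $\mathcal C(S)\subseteq T\subseteq S$, then $\mathcal C(T)=\mathcal C(S)$.
\end{itemize}
A market is \emph{standard} if its choice functions are path-independent and are given by an algorithm whose description length and running time are polynomial in $|F|+|W|$. \hfill$\diamond$
\end{definition}

\section{Representing lattices by threshold markets}\label{sec:market}

Fix a lattice $\mathcal L=(X,\succeq)$ and a set $J\subseteq X$ such that
\begin{equation}\label{eq:generate}
z=\bigvee\{x\in J\mid x\preceq z\}\qquad\text{for every } z\in X .
\end{equation}
This holds trivially for $J=X$, which is the only case needed for Theorem~\ref{thm:main1}.

\begin{definition}[Threshold market]\label{def:market}
The market $I(\mathcal L,J)$ has firms $F=\{f_1,f_2\}$ and workers $W=J\times\{1,2\}$. The worker $(x,i)$ has \emph{label} $x$. It is an \emph{insider} of $f_i$ and an \emph{outsider} of the other firm.
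\begin{enumerate}
\item {\bf Choice functions of workers.} The first choice of a worker is the firm of which it is an outsider, and its second choice is the firm of which it is an insider. From a nonempty set of firms, it selects only the best one.
\item {\bf Choice functions of firms.} The \emph{threshold} of $f_i$ at $T\subseteq W$ is the join of the labels of its insiders in $T$:
\[
t_i(T)=\bigvee\{x\in J\mid (x,i)\in T\}.
\]
From $T$, firm $f_i$ selects all its insiders, and those outsiders whose label $x$ satisfies $x\not\preceq t_i(T)$. \hfill$\diamond$
\end{enumerate}
\end{definition}

Outsiders have no effect on the threshold. So, at any set $T$, firm $f_i$ demands every insider, and it demands an outsider with label $x$ exactly when $x\not\preceq t_i(T)$.

\begin{lemma}[Threshold markets are path-independent]\label{lem:pi}
Every choice function of $I(\mathcal L,J)$ is substitutable and consistent.
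\end{lemma}

\begin{proof}
A worker selects the best available element of a linear order, so both properties hold. Consider a firm $f_i$.

\emph{Substitutability.} Enlarging a set can only raise its threshold. Hence a worker rejected from a set is rejected from every superset. If $w\in\mathcal C_{f_i}(S)$ and $T\subseteq S$, then $w$ therefore cannot be rejected from $T\cup\{w\}\subseteq S$.

\emph{Consistency.} If $\mathcal C_{f_i}(S)\subseteq T\subseteq S$, then $S$ and $T$ contain the same insiders of $f_i$, so $t_i(T)=t_i(S)$. It follows that $\mathcal C_{f_i}(T)=T\cap\mathcal C_{f_i}(S)=\mathcal C_{f_i}(S)$.
\end{proof}

For $z\in X$, let $\mu_z$ be the matching that gives each worker its second choice if its label $x$ satisfies $x\preceq z$, and its first choice otherwise. Thus each firm employs its insiders with label $x\preceq z$ and its outsiders with label $x\not\preceq z$. By~\eqref{eq:generate},
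\begin{equation}\label{eq:threshold}
t_1(\mu_z(f_1))=t_2(\mu_z(f_2))=z .
\end{equation}

\begin{lemma}[Stable matchings are lattice elements]\label{lem:stable}
The stable matchings of $I(\mathcal L,J)$ are exactly the matchings $\mu_z$ with $z\in X$.
\end{lemma}

\begin{proof}
In $\mu_z$, each worker has exactly one firm, and by~\eqref{eq:threshold} each firm selects all its employees. So $\mu_z$ is individually rational. A worker holding its first choice demands no other firm. A worker holding its second choice has a label $x\preceq z$, so by~\eqref{eq:threshold} its first choice does not demand it. Hence no pair blocks $\mu_z$.

Conversely, let $\mu$ be stable, and put $z_i=t_i(\mu(f_i))$ for $i=1,2$. By individual rationality, each worker has at most one firm. Let $\{i,k\}=\{1,2\}$ and consider a worker $w=(x,i)$, whose first choice is $f_k$.
\begin{itemize}
\item If $x\not\preceq z_k$, then $f_k$ and $w$ demand each other. They do not block, so $\mu(w)=\{f_k\}$.
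\item If $x\preceq z_k$, then $f_k$ does not demand $w$, so $w\notin\mu(f_k)$ by individual rationality. Hence $w$ demands $f_i$, which always demands its insider $w$. They do not block, so $\mu(w)=\{f_i\}$.
\end{itemize}
The insiders employed by $f_i$ are therefore those with label $x\preceq z_k$, and~\eqref{eq:generate} gives
\[
z_i=\bigvee\{x\in J\mid x\preceq z_k\}=z_k .
\]
The two cases above now say that $\mu=\mu_z$ for $z=z_1=z_2$.
\end{proof}

\begin{lemma}[The two orders agree]\label{lem:order}
For $y,z\in X$, we have $\mu_y\succeq\mu_z$ if and only if $y\succeq z$.
\end{lemma}

\begin{proof}
Let $T_i=\mu_y(f_i)\cup\mu_z(f_i)$ for $i=1,2$. If $y\succeq z$, then $T_i\setminus\mu_y(f_i)$ contains only outsiders of $f_i$, and their labels $x$ satisfy $x\preceq y$. So $t_i(T_i)=y$ by~\eqref{eq:threshold}, and $\mathcal C_{f_i}(T_i)=\mu_y(f_i)$ for both firms.

Conversely, suppose that $\mathcal C_{f_1}(T_1)=\mu_y(f_1)$. Insiders are never rejected, so every insider in $\mu_z(f_1)$ belongs to $\mu_y(f_1)$. Taking the joins of their labels, we obtain $z\preceq y$ from~\eqref{eq:threshold}.
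\end{proof}

\begin{example}
Let $\mathcal L$ be the non-distributive lattice with minimum $\bot$, maximum $\top$, and three pairwise incomparable elements $a,b,c$ between them. Take $J=\{a,b,c\}$ and write $x_i$ for the worker $(x,i)$. The five stable matchings are the columns of the following table.
\[
\begin{array}{c|ccccc}
z & \bot & a & b & c & \top\\ \hline
\mu_z(f_1) & a_2,b_2,c_2 & a_1,b_2,c_2 & a_2,b_1,c_2 & a_2,b_2,c_1 & a_1,b_1,c_1\\
\mu_z(f_2) & a_1,b_1,c_1 & a_2,b_1,c_1 & a_1,b_2,c_1 & a_1,b_1,c_2 & a_2,b_2,c_2
\end{array}
\]
Firm $f_1$ cannot employ $a_1,b_1,c_2$, since its threshold would be $a\vee b=\top$ and it would reject $c_2$. \hfill$\triangle$
\end{example}

\section{Proof of Theorem~\ref{thm:main1}}

Take the market $I(\mathcal L,X)$, which has two firms and $2|X|$ workers. The map $z\mapsto\mu_z$ is injective by~\eqref{eq:threshold}, and its image is the set of stable matchings by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:order}, it is an order-isomorphism.

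The choice functions are path-independent by Lemma~\ref{lem:pi}. They are computed by a fixed program that stores the join table of $\mathcal L$ and its minimum, which is found with $|X|-1$ meets. A firm obtains its threshold $t$ with at most $|X|$ table lookups. It then decides on each outsider with one more lookup, because $x\preceq t$ if and only if $x\vee t=t$. A worker's choice needs no lookup. So the market is standard, and it can be written down in $O(|X|^2)$ time. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main2}}

We reduce from computing the size $\alpha(G)$ of a largest independent set in a simple graph $G=(V,E)$, which is NP-hard \citep{karp1972}. Let $X$ be the family of sets $Z\subseteq V\cup E$ that contain an edge whenever they contain both of its ends. Ordered by inclusion, $X$ is a lattice $\mathcal L$. Meets are intersections, and the join of a subfamily is its union together with all edges that have both ends in that union. The set $J$ of singletons $\{p\}$, for $p\in V\cup E$, is contained in $X$ and satisfies~\eqref{eq:generate}.

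The market $I(\mathcal L,J)$ has $2(|V|+|E|)$ workers. Thresholds, and hence choices, can be computed in polynomial time from $G$ without listing $X$. By Lemma~\ref{lem:pi}, the market is therefore standard, and it can be constructed in polynomial time.

Give the pair $(f_1,(\{p\},1))$ cost $-1$ if $p\in V$ and cost $1$ if $p\in E$. Give all other pairs cost $0$. By Lemma~\ref{lem:stable}, the stable matchings are the matchings $\mu_Z$ with $Z\in X$, and the cost of $\mu_Z$ is
\[
c(\mu_Z)=|Z\cap E|-|Z\cap V| .
\]
Every independent set $U\subseteq V$ belongs to $X$, and $c(\mu_U)=-|U|$. Conversely, let $Z\in X$, and delete from $Z\cap V$ one end of each edge that has both ends in $Z$. All these edges belong to $Z$, so what remains is an independent set of size at least $|Z\cap V|-|Z\cap E|=-c(\mu_Z)$. The minimum cost of a stable matching is thus $-\alpha(G)$. \hfill$\square$

\end{document}
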